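\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\cS}{\mathcal S}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\noindent{\bf On the least entropy of diffeomorphisms of 3-manifolds in the powers of an isotopy class}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider M. Shub's problem of the simplest diffeomorphism in an isotopy class for an arbitrary closed orientable 3-manifold. By a result of R. Bowen, the topological entropy of a diffeomorphism $f$ is at least $\Gamma(f)$, the larger of the growth rates of $f$ and $f^{-1}$ on the fundamental group. On irreducible manifolds geometrization supplies model diffeomorphisms. On reducible manifolds it does not, and the two rates may differ. Z. Wang and A. Wilkinson recently determined the asymptotics of the least entropy in the powers of an isotopy class on simply connected manifolds of dimension at least six. We do this in dimension three: the class of $f^k$ contains a Smale diffeomorphism of entropy $k\Gamma(f)+o(k)$. On connected sums of copies of $\mathbb S^2\times\mathbb S^1$, when the two rates differ, we also construct Smale diffeomorphisms of entropy exactly $k\Gamma(f)$ for all large $k$.
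\end{abstract}

\section{Formulation of results}

M. Shub \cite{Sh}, and M. Shub and D. Sullivan \cite[\S4]{SS}, asked for the simplest diffeomorphism in a given isotopy class on a closed manifold. Ideally it should have the least topological entropy $h$ in the class. It should also be a {\it Smale diffeomorphism}, that is, structurally stable with a zero-dimensional non-wandering set. So one has to find the invariant that governs the least entropy, and then construct diffeomorphisms that reach it.

On surfaces the least entropy is that of W. Thurston's canonical form, as A. Fathi and M. Shub showed \cite{FLP}. In higher dimensions the cleanest answers concern powers of the class. On a simply connected manifold of dimension at least six, some power contains a Morse-Smale diffeomorphism exactly when all homological eigenvalues are roots of unity \cite{SS}. The problem was taken up again by B. Farb and E. Looijenga \cite{FL}. Then Z. Wang and A. Wilkinson \cite{WW1} treated classes of positive homological entropy on simply connected manifolds of dimension at least six. They proved that the least entropy in the $k$-th power is, up to a bounded error, $k$ times the homological entropy, with no error for large $k$ if a single eigenvalue has the largest modulus. In \cite{WW2} they obtained the formula with an error $o(k)$ for Kummer classes on the K3 surface.

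In dimension three homology has to be replaced by the fundamental group. Let $f$ be a diffeomorphism of a closed connected orientable 3-manifold $M$, and let $\Phi$ be an automorphism of $\pi=\pi_1(M)$ in the outer class $f_*$. Fix a finite generating set of $\pi$, and let $\|\Phi\|$ be the maximum of 1 and the word lengths of the images of the generators. Put
$$\gamma(f)=\lim_{k\to\infty}\frac1k\log\|\Phi^k\|,\qquad \Gamma(f)=\max\{\gamma(f),\gamma(f^{-1})\}.$$
A homeomorphism and its inverse have the same entropy. Hence the inequality of R. Bowen \cite{Bo} gives
\begin{equation}\label{low}
h(g)\geqslant k\,\Gamma(f)\quad\text{for every homeomorphism $g$ homotopic to $f^k$, $k\geqslant1$.}
\end{equation}

For irreducible $M$, geometrization reduces the question to surfaces and linear maps. Canonical forms in this setting were studied by T. Kobayashi \cite{Ko} and by B. Jiang, S. Wang and Y.-Q. Wu \cite{JWW}, and we claim no novelty for this case. The difficulty lies in reducible manifolds, beginning with the connected sum $M_n$ of $n\geqslant1$ copies of $\mathbb S^2\times\mathbb S^1$. Every outer automorphism of the free group $F_n$ occurs on $M_n$, and the two rates need not be equal \cite{HM}. Such a class is represented by the double of an automorphism of a handlebody. However, the dynamics of these automorphisms, studied by L. Carvalho and U. Oertel \cite{CO}, is not controlled by the fundamental group. For fully irreducible automorphisms, J. Behrstock, M. Bestvina and M. Clay \cite{BBC} showed that intersection numbers of free splittings grow at the rate $\Gamma$. This points to the answer but produces no diffeomorphism.

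Our main result solves the problem in dimension three in its asymptotic form.

\begin{theorem}\label{T1}
For every diffeomorphism $f$ of a closed connected orientable 3-manifold there are Smale diffeomorphisms $g_k$ isotopic to $f^k$ such that $$\lim_{k\to\infty}\frac{h(g_k)}{k}=\Gamma(f).$$
\end{theorem}

By (\ref{low}), the infimum of entropy in the class of $f^k$ is therefore $k\Gamma(f)+o(k)$. This holds both for Smale diffeomorphisms isotopic to $f^k$ and for all homeomorphisms homotopic to $f^k$. On $M_n$ we also find exact minimizers.

\begin{theorem}\label{T2}
Let $f$ be a diffeomorphism of $M_n$ with $\gamma(f)\neq\gamma(f^{-1})$. For every sufficiently large $k$, the isotopy class of $f^k$ contains a Smale diffeomorphism of entropy $k\Gamma(f)$, the least possible.
\end{theorem}

The construction also applies without passing to a power. Let $\tau$ be a self-map of a finite graph that sends vertices to vertices and edges to edge paths. Denote by $\rho(\tau)$ the spectral radius of its {\it transition matrix}, which counts how often the image of each edge runs over each edge.

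\begin{theorem}\label{T3}
Let $f$ be a diffeomorphism of $M_n$, and let $G$ be a finite connected graph with $\pi_1(G)$ identified with $\pi_1(M_n)$. Let $\tau_+,\tau_-:G\to G$ be maps as above that induce $f_*$ and $f_*^{-1}$. Then $f$ is isotopic to a Smale diffeomorphism of entropy at most $\log\max\{\rho(\tau_+),\rho(\tau_-)\}$.
\end{theorem}

In Section \ref{ex} this gives the exact least entropy of a class on $M_3$. It is greater than both $\gamma(f)$ and the homological entropy. We do not prove that the infimum in the class of $f$ itself always equals $\Gamma(f)$; that question remains open.

A Smale diffeomorphism built on a Heegaard splitting has one transition matrix for the 1-handles and another for the 2-handles. An isotopy that reduces one matrix tends to enlarge the other, and no Whitney trick is available to repair this. The idea for getting past this obstacle comes from O. Pochinka and E. Talanova \cite{PT}. They leave the one-dimensional separatrices of a Morse-Smale diffeomorphism as wild as they may be, and instead remove superfluous curves from the intersection of the two-dimensional invariant manifolds. Their examples show that knots can be inserted into the separatrices without changing the ambient manifold.

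Here a system of spheres takes the place of the two-dimensional manifolds. We first remove its superfluous circles of intersection with its image. We then allow the images of the two spines of the splitting to be knotted arbitrarily, so that no Heegaard surface need be preserved. With this freedom the two matrices can be reduced independently. The circles are removed by a version of A. Hatcher's normal form \cite{Ha}, and the knotting is handled by the classical light bulb trick.

\section{Necessary definitions and facts}
\subsection{Topology}
Manifolds, diffeomorphisms and isotopies are smooth, isotopies of subsets are ambient, and graphs in manifolds are finite and tame. We use the geometrization theorem, including the Poincar\'e conjecture. The following elementary remarks will be needed.
\begin{itemize}
\item[(a)] A graph can be isotoped off any disjoint union of handlebodies, by general position with their spines.
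\item[(b)] Let $\hat P$ be obtained from $P$ by capping boundary spheres with balls. If an isotopy of $\hat P$ takes a graph $\Theta\subset\Int P$ into $\Int P$, then some isotopy supported in $\Int P$ has the same final effect on $\Theta$. Indeed, the track of $\Theta$ generically misses the centres of the balls and can be pushed out of them.
\item[(c)] A locally injective map from a connected graph to a tree that sends edges to edges is injective.
\end{itemize}

\begin{proposition}[\cite{La1}, \cite{La2}; see also \cite{Ha}, \cite{BBP}]\label{Laud}
Let $S_1,\dots,S_m$ and $S'_1,\dots,S'_m$ be two families of disjoint spheres in the interior of a compact orientable 3-manifold. Suppose that $S_i$ is homotopic to $S_i'$ for each $i$, that no $S_i$ is null-homotopic, and that no two of the $S_i$ are homotopic with any orientations. Then an isotopy supported in the interior takes each $S_i$ onto $S_i'$.
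\end{proposition}

The next statement collects standard consequences of geometrization.

\begin{proposition}[\cite{Wa}, \cite{Mc}, \cite{JWW}, \cite{KL}; see the survey \cite{HoM}]\label{irr}
Let $g$ be a diffeomorphism of a closed orientable irreducible 3-manifold $N$.
\begin{enumerate}
\item The homomorphism $\pi_0\,{\rm Diff}(N)\to{\rm Out}(\pi_1N)$ has finite kernel. If $N$ is spherical, hyperbolic or a Sol manifold, then $\pi_0\,{\rm Diff}(N)$ is finite.
\item If $N$ is flat, then $g$ is homotopic to an affine diffeomorphism.
\item In all other cases, some power of $g$ is isotopic to a diffeomorphism supported in the interior of finitely many disjoint invariant submanifolds of two kinds. The first are collars $\mathbb T^2\times[0,1]$, on which it is a twist $(x,t)\mapsto(x+\theta(t),t)$. The second are Seifert manifolds $Y$, on which it permutes the fibres. Each $Y$ is a JSJ piece or $N$ itself, its base orbifold is Euclidean or hyperbolic, and $\pi_1Y$ is undistorted in $\pi_1N$.
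\end{enumerate}
\end{proposition}

\subsection{Growth of automorphisms}
The rate $\gamma$ is defined for any automorphism of a finitely generated group. It depends only on the outer class, and $\gamma(\Phi^k)=k\gamma(\Phi)$ for $k\geqslant1$. It does not increase on passing to an invariant quotient or to an undistorted invariant subgroup. These facts follow directly from the definition.

\begin{proposition}[\cite{FLP}, \cite{JWW}]\label{NT}
Let $\psi$ be a diffeomorphism of a compact Euclidean or hyperbolic 2-orbifold with only cone singularities, equal to the identity near the boundary. Some power of $\psi$ is isotopic, relative to the boundary, to a product of Dehn twists and pseudo-Anosov (or linear Anosov) maps with disjoint supports. Let $\lambda$ be the largest stretch factor, with $\lambda=1$ if there are none. Then this power has growth rate $\log\lambda$ on the orbifold fundamental group.
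\end{proposition}

\begin{proposition}[\cite{BH}, Theorem 5.12; \cite{BFH}, \S3]\label{rtt}
Every outer automorphism $\phi$ of $F_n$ is induced by a relative train track map $\tau$ of a finite graph, and $\log\rho(\tau)=\gamma(\phi)$.
\end{proposition}

\subsection{Fitted diffeomorphisms}
Let $N_0\subset N_1\subset N_2\subset N_3=N$ be the filtration of a closed 3-manifold given by a handle decomposition. We write $\rho$ for the spectral radius of a matrix.

\begin{proposition}[\cite{SS}, Theorem 1.1; in this form \cite{WW2}, Theorem 2.1]\label{fit}
Let $g$ be a diffeomorphism with $g(N_i)\subset\Int N_i$ for $i<3$. Suppose that the images of the cores of the $i$-handles are transverse to the cocores of the $i$-handles, and let $G_i$ be the matrix of the numbers of intersection points. Then $g$ is isotopic to a Smale diffeomorphism of entropy $\log\max\{1,\rho(G_0),\dots,\rho(G_3)\}$.
\end{proposition}

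\section{Dual graphs and systems of spheres}
This section expresses entropy through two graphs and adapts these graphs to the prime decomposition.

\subsection{Dual pairs}
A {\it dual pair} on a closed 3-manifold $N$ consists of disjoint graphs $A,R$ and a surface $D_e$ for each edge $e$ of $A\cup R$, with the following properties.
\begin{itemize}
\item The graph $R$ has arbitrarily thin regular neighborhoods $U$ such that $N\setminus\Int U$ is a regular neighborhood of $A$. In it the sets $D_e\setminus\Int U$, $e\subset A$, are disjoint meridian disks dual to the edges of $A$.
\item The same holds with $A$ and $R$ interchanged.
\end{itemize}
An example is the 1-skeleton of a triangulation together with the dual 1-skeleton. The surfaces are then the open 2-cells of the two complexes.

A diffeomorphism $g$ in general position satisfies $g(A)\cap R=\emptyset$ and has two matrices
$$K^+(g)=\big(\#(g(e_1)\cap D_{e_2})\big)_{e_1,e_2\subset A},\qquad K^-(g)=\big(\#(g^{-1}(e_1)\cap D_{e_2})\big)_{e_1,e_2\subset R}.$$

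\begin{lemma}\label{pair}
Such a diffeomorphism $g$ is isotopic to a Smale diffeomorphism of entropy $\log\max\{1,\rho(K^+(g)),\rho(K^-(g))\}$.
\end{lemma}
\begin{proof}
Choose a thin neighborhood $U$ of $R$ that misses $g(A)$, and put $H=N\setminus\Int U$. Choose a thin neighborhood $U'\subset\Int H$ of $A$ with $g(U')\subset\Int H$. Both $U$ and $N\setminus\Int U'$ are regular neighborhoods of $R$ that meet the surfaces $D_e$, $e\subset R$, in meridian disks. So there is an isotopy, fixed near $A$ and preserving these surfaces, whose final map $w$ takes $H$ onto $U'$. Then $gw(H)\subset\Int H$ and $K^\pm(gw)=K^\pm(g)$.

Thickening the meridian disks of $H$ and $U$ gives a handle decomposition with $N_1=H$. The 1-handles have their cores in $A$ and the disks $D_e\cap H$, $e\subset A$, as cocores. The 2-handles have the disks $D_e\cap U$, $e\subset R$, as cores, and their cocores lie in $R$.

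Precompose $gw$ with an isotopy, supported near $H$, that preserves the edges of $A$ and contracts the 0-handles towards the vertices. Do the same for the inverse map with $U$ and the 3-handles. The resulting map satisfies the hypotheses of Proposition \ref{fit}. Its matrices $G_1$ and $G_2$ are $K^+(g)$ and $K^-(g)$ up to transposition. The matrices $G_0$ and $G_3$ describe self-maps of finite sets, so they have spectral radius 1.
\end{proof}

\subsection{The pair of a system of spheres}
A {\it system} $\cS$ in $M$ is a finite family of disjoint spheres that cuts $M$ into {\it pieces} $P$ whose cappings $\hat P$ are irreducible. Systems exist by the prime decomposition theorem, and parallel spheres are allowed. A piece is {\it trivial} if $\hat P\cong\mathbb S^3$, and {\it essential} otherwise.

Fix a Riemannian metric and a dual pair $(A_P,R_P)$ on each $\hat P$. For a trivial piece the pair consists of two points $\omega_P,\alpha_P$. For an essential piece it comes from a triangulation, $\omega_P$ is a vertex of a 3-simplex, and $\alpha_P$ is the barycentre of that simplex.

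Join $\omega_P$ to $\alpha_P$ by parallel unknotted arcs, one for each boundary sphere of $P$, whose interiors miss the graphs and the surfaces of the pair. We may assume that the capping balls are small balls around the midpoints of these arcs. Each boundary sphere is then joined to $\omega_P$ by one {\it half-edge} and to $\alpha_P$ by another. We match the ends of the half-edges on the two sides of each $S\in\cS$. This gives an edge $e_S$ between $\omega$-vertices and an edge $e'_S$ between $\alpha$-vertices. Put
$$A=\bigcup_PA_P\cup\bigcup_Se_S,\qquad R=\bigcup_PR_P\cup\bigcup_Se'_S,\qquad D_{e_S}=D_{e'_S}=S.$$

This is a dual pair on $M$. Indeed, the capping balls and the half-edges leading to $\alpha_P$ only add fingers to a neighborhood of $R_P$. So the part of $P$ outside a thin neighborhood of $R$ is still a handlebody with spine $A_P$. The boundary spheres leave disks on it, which are joined to $\omega_P$ by unknotted and unlinked half-edges. Gluing along these disks gives the required neighborhood of $A$. The other condition is symmetric.

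For a diffeomorphism $g$ between closed Riemannian manifolds, let $L[g]$ be the infimum of $\max\{\|Dg'\|,\|Dg'^{-1}\|\}$ over all $g'$ isotopic to $g$. Clearly $L[g_1g_2]\leqslant L[g_1]L[g_2]$. The averaging argument in the next lemma goes back to V. Arnold \cite{Ar} and is used in the same way in \cite{WW2}.

\begin{lemma}\label{avg}
There is a constant $C$ with the following property. If $P,Q$ are essential pieces, then every diffeomorphism $g:\hat P\to\hat Q$ is isotopic to a diffeomorphism $g'$ in general position such that:
\begin{enumerate}
\item $g'(A_P)$ lies in $\Int Q$ and meets the surfaces $D_e$, $e\subset A_Q$, in at most $CL[g]$ points;
\item $g'^{-1}(R_Q)$ lies in $\Int P$ and meets the surfaces $D_e$, $e\subset R_P$, in at most $CL[g]$ points.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $g$ with $\|Dg^{\pm1}\|\leqslant2L[g]$. Fix a family $u_s$ of diffeomorphisms of $\hat Q$ close to the identity, parametrized by a closed ball, such that $s\mapsto u_s(x)$ is a submersion for every $x$. Fix such a family $w_t$ on $\hat P$ as well. By the area formula, for any curve $c$ the mean of $\#(u_s(c)\cap D_e)$ over $s$ is at most a constant times the length of $c$. The same holds for $w_t$.

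For $g'=u_sgw_t^{-1}$, average the first number of intersections over $s$ and the second over $t$. The mean of their sum over $(s,t)$ is at most a constant times $L[g]$, so a generic pair $(s,t)$ satisfies both bounds. Finally, push the two graphs out of the capping balls by composing on the appropriate sides with isotopies supported near these balls. This changes neither number, because the balls miss the graphs and the surfaces of the pairs.
\end{proof}

\subsection{The tree of a system}
The lifts of the spheres of $\cS$ cut the universal cover $\tilde M$ into simply connected {\it lifted pieces} $\tilde P_v$. Let $T$ be the dual tree. Its vertices $v$ correspond to lifted pieces and its edges to lifted spheres. The group $\pi$ acts on $T$ with trivial edge stabilizers, so a non-trivial element fixes at most one vertex. The stabilizer $\pi_v$ of a vertex over $P$ is $\pi_1\hat P$, and it is non-trivial exactly when $P$ is essential.

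Let $\tilde f$ be a lift of $f$ with $\tilde f x=\Phi(x)\tilde f$ for all $x\in\pi$. Diffeomorphisms isotopic to $f$ are lifted by lifting the isotopy, so they satisfy the same relation. Let $P,Q$ be essential. We say that a diffeomorphism $\hat P\to\hat Q$ {\it induces} $f_*$ if, up to conjugation, it acts on fundamental groups as $\Phi:\pi_v\to\Phi(\pi_v)=\pi_{v'}$, where $v$ lies over $P$ and $v'$ over $Q$.

A {\it $\Phi$-map} is a self-map $a$ of the vertex set of $T$ such that $a(xv)=\Phi(x)a(v)$. Its matrix $K_a$ is indexed by $\cS$. If the edge $[v,v']$ is a lift of $S$, then the $(S,S')$ entry is the number of lifts of $S'$ in the segment $[a(v),a(v')]$.

\section{Removal of superfluous intersections}
The goal of this section is the following theorem, in which $C$ is the constant of Lemma \ref{avg}.

\begin{theorem}\label{T4}
Let $f$ be a diffeomorphism of $M$, let $a$ be a $\Phi$-map, and let $b$ be a $\Phi^{-1}$-map. There are a permutation $\sigma$ of the essential pieces and diffeomorphisms $g_P:\hat P\to\widehat{\sigma P}$ inducing $f_*$ such that $f$ is isotopic to a Smale diffeomorphism $g$ with
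$$h(g)\leqslant\log\max\Big\{1,\ \rho(K_a),\ \rho(K_b),\ C\max_PL[g_P]\Big\}.$$
\end{theorem}

It will be deduced from Lemmas \ref{circ}--\ref{bulb}.

\subsection{Removal of superfluous circles}
Call a diffeomorphism $F$ {\it normal} if $F(\cS)$ is transverse to $\cS$ and each lift of a sphere of $F(\cS)$ meets each lift of a sphere of $\cS$ in at most one circle. The inverse of a normal diffeomorphism is normal. Composition on either side with a diffeomorphism preserving $\cS$ keeps $F$ normal.

On $M_n$ the next lemma is essentially the normal form of \cite{Ha}, as reformulated in \cite{HOP}. We give a proof for an arbitrary $M$.

\begin{lemma}\label{circ}
Let $F$ be a diffeomorphism, and let $X$ be a finite set that misses $\cS\cup F(\cS)$ and meets the image of every piece. Then $F$ becomes normal after postcomposition with an isotopy fixing $X$.
\end{lemma}
\begin{proof}
Let $W$ be $M$ with small open balls around $X$ removed. Each sphere of $F(\cS)$ is crossed once by a proper arc in $W$ that misses the other spheres. So these spheres satisfy the hypotheses of Proposition \ref{Laud} in $W$. Among the families isotopic to $F(\cS)$ in $W$ and transverse to $\cS$, choose $\cS'$ with the fewest circles of intersection. Suppose that a lift $\tilde S'$ of one of its spheres meets a lifted sphere of $\cS$ in two or more circles.

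{\it Choice of two circles.} The lifted spheres of $\cS$ cut $\tilde S'$ into regions. These form a tree, which maps to $T$ non-injectively. By (c), some region, lying in a lifted piece $\tilde P$, has two boundary circles on the same sphere $\tilde S\subset\partial\tilde P$.

Since $\tilde P$ is simply connected, each component of the intersection of $\tilde P$ with the preimage of $\cS'$ separates $\tilde P$. These components are therefore the edges of another tree. Take a path on $\tilde S$ between our two circles that meets each circle at most once, and apply (c) to it. We find two consecutive circles that lie on the same component $\tilde Q$.

Now project to $M$. We obtain distinct circles $c,c'$ on a sphere $S\in\cS$, a component $Q$ of $\cS'\setminus\cS$ adjacent to both, and two arcs from $c$ to $c'$ with common ends. The arc $\beta$ has its interior in $Q$. The arc $\beta'\subset S$ has its interior off $\cS'$. The loop $\beta\cup\beta'$ is null-homotopic. At both ends $\beta'$ meets $Q$ from the same side, which we call {\it outer}; the other side is {\it inner}.

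{\it Surgery.} Take a collar $S\times[-3,3]$ of $S$ in which $\cS'$ and $\beta$ are vertical and $\beta$ lies on the positive side. Let $\delta\subset S$ be the disk bounded by $c$ that does not contain $\beta'$. It does not contain $c'$. Let $c_1,\dots,c_r$ be the circles of $\cS'\cap\Int\delta$, and let $\delta_0\subset\Int\delta$ be a disk containing them in its interior. Change $\cS'$ in three steps.
\begin{enumerate}
\item Delete the annuli $c\times(-2,1)$ and $c_i\times(-2,2)$, and add the disk $\delta\times\{1\}$.
\item Take a solid cylinder $Z\subset S\times[-2,-1]$ that starts from $\delta\times\{-2\}$, follows $\beta'$, and ends in a small disk $d\subset c'\times[-2,-1]$. Delete $\Int d$ and add the lateral boundary of $Z$.
\item Take a thinner solid cylinder that starts from $\delta_0\times\{-2\}$ and runs through $Z$. Let it rise along the inner side of $c'\times[-2,0]$, follow $\beta$ on the inner side of $Q$, pass above $\delta\times\{1\}$, and end on $\delta_0\times\{2\}$ from below. Put the annuli $c_i\times(-2,2)$ back along this cylinder.
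\end{enumerate}
The result is again a family of disjoint spheres. The circle $c$ has disappeared, and each $c_i$ has been replaced by one circle near $c'$. So there is one circle fewer.

All changes take place in a solid torus $V\subset W$, a regular neighborhood of $\delta\cup\beta\cup\beta'$. They replace annuli in $V$ by annuli with the same oriented boundary. For the annulus containing $c$ the orientations agree because the inside of both the old and the new tube is on the inner side. The solid torus $V$ lifts homeomorphically to the universal cover of $W$, and $H_2(V)=0$. Hence each new sphere has a lift homologous to a lift of the old one. By the Hurewicz theorem the two spheres are homotopic in $W$. By Proposition \ref{Laud} the new family is isotopic to $\cS'$ in $W$, which contradicts minimality.
\end{proof}

\subsection{Separation of the irreducible summands}

\begin{lemma}\label{sum}
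Let $F(\cS)$ be transverse to $\cS$. There are a permutation $\sigma$ of the essential pieces and diffeomorphisms $g_P:\hat P\to\widehat{\sigma P}$ inducing $F_*$ with the following property. Let $g'_P$ be isotopic to $g_P$, and let $\Theta_P\subset\Int P$ be graphs with $g'_P(\Theta_P)\subset\Int\sigma P$. Then there are isotopies supported in the interiors of the essential pieces whose final maps $u,w$ satisfy $uFw=g'_P$ on $\Theta_P$ for every essential $P$.
\end{lemma}
\begin{proof}
Let $P$ be essential. The components of $F^{-1}(\cS)\cap P$ are planar. Capping them with disjoint disks in the capping balls gives disjoint spheres in $\hat P$. Each of them bounds a ball. Since $\hat P\not\cong\mathbb S^3$, any two of these balls are nested or disjoint. Their union with the capping balls consists of balls glued along disks, so it is a disjoint union of handlebodies. By (a) and (b), an isotopy supported in $\Int P$ moves $A_P$ off $F^{-1}(\cS)$. After precomposing $F$ with it, we may assume that $F(H_P)$ lies in the interior of a single piece $Q$. Here $H_P\subset\Int P$ is a thin regular neighborhood of $A_P$.

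Choose disjoint meridian disks that miss the capping balls and cut the handlebody $\hat P\setminus\Int H_P$ into one ball. Their images under $F$ are disjoint disks in $M\setminus\Int F(H_P)$ with boundaries in $\Int Q$. Surgery along circles innermost on $\cS$ turns them into disjoint disks in $\Int Q\setminus\Int F(H_P)$ with the same boundaries. Thus $F|_{H_P}$ extends to an embedding in $\hat Q$ of $\hat P$ minus a ball. The image is not a ball and $\hat Q$ is irreducible, so the other side of its boundary is a ball. Hence $F|_{H_P}$ extends to a diffeomorphism $g_P:\hat P\to\hat Q$.

Since $\pi_1H_P\to\pi_1\hat P$ is onto, $g_P$ induces $F_*$. Put $\sigma P=Q$. Distinct essential pieces have non-conjugate groups, so $\sigma$ is a permutation.

By (a) and (b), an isotopy supported in $\Int P$ has a final map $w$ with $w(\Theta_P)\subset H_P$. Then $Fw=g_Pw$ on $\Theta_P$. The diffeomorphism $g'_P(g_Pw)^{-1}$ of $\hat Q$ is isotopic to the identity and takes $Fw(\Theta_P)$ into $\Int Q$. Now (b) gives $u$, supported in $\Int Q$. Since $\sigma$ is injective, this can be done for all $P$ at once.
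\end{proof}

\subsection{Removal of superfluous points}

\begin{lemma}\label{path}
Let $F$ be normal. Let $x,x'$ be interior points of two lifted pieces adjacent along a sphere $\tilde S$, and suppose that $\tilde F(x)\in\Int\tilde P_v$ and $\tilde F(x')\in\Int\tilde P_{v'}$. Then there is a path from $x$ to $x'$ such that:
\begin{enumerate}
\item it crosses $\tilde S$ once and meets no other lifted sphere;
\item its image under $\tilde F$ crosses each sphere of the segment $[v,v']$ once and meets no other lifted sphere.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y$ be the image under $\tilde F$ of a lifted piece. The circles on any lifted sphere of $\cS$ come from distinct lifted spheres of $F(\cS)$. By (c), the regions between these circles lie in the images of distinct lifted pieces. So $Y$ meets each lifted sphere of $\cS$ in a connected or empty set.

Consider the graph dual to the decomposition of $Y$ by these sets. It is connected, and its map to $T$ is injective on edges. By (c) it embeds as a subtree $T_Y\subset T$. Hence two points of $\Int Y$ off the spheres can be joined in $\Int Y$ by a path that crosses only the spheres separating them, once each.

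Apply this to the images $Y,Y'$ of the two given pieces. The subtrees $T_Y\ni v$ and $T_{Y'}\ni v'$ intersect, so $[v,v']$ contains a vertex $v''$ common to both. The connected set $\Int\tilde P_{v''}$ meets both sides of $\tilde F(\tilde S)$, so it contains a point $z$ of that sphere. Join $\tilde F(x)$ to $z$ in $Y$, and $z$ to $\tilde F(x')$ in $Y'$, by paths as above. The preimage of the resulting path is the one required.
\end{proof}

We have no control over the knotting of these paths. The next lemma shows that none is needed.

\begin{lemma}\label{bulb}
Let $\Theta\subset M\setminus\cS$ be a graph that contains the points $\omega_P$ and meets the edges $e_S$ only at their ends. For each $S\in\cS$ let $l_S$ be a path that is homotopic to $e_S$ relative to its ends, coincides with $e_S$ near its ends, crosses $S$ once and misses the other spheres. Suppose that the interiors of the $l_S$ are embedded, pairwise disjoint and disjoint from $\Theta$. Then some isotopy preserving each sphere of $\cS$ has a final map $w$ with $w|_\Theta={\rm id}$ and $w(e_S)=l_S$ for all $S$. The same holds for the points $\alpha_P$ and the edges $e'_S$.
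\end{lemma}
\begin{proof}
After an isotopy supported near $\cS$ and preserving it, $e_S$ and $l_S$ agree near $S$. In a piece $P$ we then have two families of half-edges. In each family exactly one half-edge ends on each boundary sphere. Corresponding half-edges are homotopic in $P$ relative to their ends, because their lifts have the same ends in a simply connected lifted piece.

A generic homotopy between the two families is an isotopy in the complement of $\Theta$, except at finitely many moments. At each of these a half-edge passes through another strand, which belongs to $\Theta$ or to a half-edge. At a self-crossing we take as the other strand the one that is farther along the half-edge from its boundary sphere.

Each passage can be replaced by an ambient isotopy. Let the half-edge push the other strand ahead of it, so that this strand forms a finger hooked around the half-edge. Slide the hook along the half-edge towards its boundary sphere. A parallel copy of that sphere meets the whole graph in one point only, so the hook can be swept over it and released. Then retract the finger to the original position of the strand. These isotopies are supported in $\Int P$, and each of them finally returns every point of $\Theta$ to its place.
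\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
We change $f$ by isotopies and denote the current map by $F$. Write $\tilde\omega_v,\tilde\alpha_v$ for any lifts of $\omega_P,\alpha_P$ in $\tilde P_v$. We first arrange that
\begin{equation}\label{vert}
\tilde F(\tilde\omega_v)\in\Int\tilde P_{a(v)},\qquad\tilde F^{-1}(\tilde\alpha_v)\in\Int\tilde P_{b(v)}.
\end{equation}
For trivial pieces this is done by dragging the finitely many points $F(\omega_P)$ and $F^{-1}(\alpha_P)$ along suitable arcs. After a small perturbation, apply Lemma \ref{circ} with $X$ the set of all points $F(\omega_P)$ and $\alpha_P$. Now $F$ is normal, and (\ref{vert}) still holds for trivial pieces.

Take $\sigma$ and $g_P$ from Lemma \ref{sum}, and take $g'_P$ from Lemma \ref{avg}. Put $\Theta_P=A_P\cup g_P'^{-1}(R_{\sigma P})$ for essential $P$. By general position, $g_P'^{-1}(R_{\sigma P})$ and $g'_P(A_P)$ miss all the edges $e_S,e'_S$. By Lemma \ref{sum} we may assume that $F=g'_P$ on $\Theta_P$. The isotopies used there are supported inside essential pieces. So $F$ remains normal, and (\ref{vert}) persists for trivial pieces.

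Now (\ref{vert}) holds for essential pieces as well. The preimage of $A_P$ in $\tilde P_v$ is connected and $\pi_v$-invariant, and its image misses the lifted spheres. So this image lies in a lifted piece fixed by $\Phi(\pi_v)$. The only vertex fixed by $\Phi(\pi_v)$ is $a(v)$. The argument for $R_P$ and $b$ is the same.

Apply Lemma \ref{path} to the ends of a lift of $e_S$ and project the resulting path to $M$. We get a path $l_S$ such that $F(l_S)$ crosses each $S'\in\cS$ exactly $(K_a)_{S,S'}$ times. In the same way, using $F^{-1}$ and $e'_S$, we get a path $l'_S$ such that $F^{-1}(l'_S)$ crosses $S'$ exactly $(K_b)_{S,S'}$ times. Small changes of the paths, which preserve these numbers, make Lemma \ref{bulb} applicable. It gives diffeomorphisms $w,u$, isotopic to the identity and preserving each sphere of $\cS$, such that
$$w(e_S)=l_S,\quad w|_{\Theta_P}={\rm id},\qquad u(e'_S)=l'_S,\quad u|_{g'_P(\Theta_P)}={\rm id}$$
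for all $S$ and all essential $P$.

Put $F_1=u^{-1}Fw$. Since both $u$ and $w$ preserve the spheres, neither correction disturbs the other:
$$\#(F_1(e_S)\cap S')=\#(F(l_S)\cap S')=(K_a)_{S,S'},$$
$$\#(F_1^{-1}(e'_S)\cap S')=\#(F^{-1}(l'_S)\cap S')=(K_b)_{S,S'}.$$
Moreover $F_1=g'_P$ on $\Theta_P$. A small perturbation puts $F_1$ in general position without changing these counts or the counts of Lemma \ref{avg}.

The graph $F_1(A_P)$ lies in $\Int\sigma P$, so it misses $\cS$. Therefore $K^+(F_1)$ is block triangular. One diagonal block is $K_a$. The other is indexed by the edges of the graphs $A_P$ and has row sums at most $C\max_PL[g_P]$. The off-diagonal block does not affect the spectral radius. The matrix $K^-(F_1)$ has the same form, with $K_b$ in place of $K_a$. Lemma \ref{pair} completes the proof.
\end{proof}

\section{Entropy in the powers of an isotopy class}
Here we derive Theorems \ref{T1}, \ref{T2} and \ref{T3}.

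\subsection{Irreducible summands}

\begin{lemma}\label{lip}
For every diffeomorphism $g$ of a closed orientable irreducible 3-manifold $N$, $$\limsup_{k\to\infty}\frac1k\log L[g^k]\leqslant\Gamma(g).$$
\end{lemma}
\begin{proof}
Since $L$ is submultiplicative, we may replace $g$ by a power. By Proposition \ref{irr}(1), we may also replace $g$ by any diffeomorphism with the same outer action on $\pi_1N$, because this changes $L[g^k]$ by a bounded factor. The spherical, hyperbolic and Sol cases are then trivial. In the flat case we may take $g$ affine. Its linear part is the matrix of $g_*$ on the lattice of translations, which has finite index in $\pi_1N$. So $\|Dg^{\pm k}\|$ grows at a rate at most $\gamma(g^{\pm1})$.

In the remaining cases take $g$ as in Proposition \ref{irr}(3). On the collars the derivatives of $g^{\pm k}$ grow at most linearly. On a Seifert submanifold $Y$, the map $g$ covers a diffeomorphism $\psi$ of the base. After passing to a power and lifting an isotopy of the base, we may use the form of $\psi$ given by Proposition \ref{NT}. Let $\lambda$ be its largest stretch factor. The group $\pi_1Y$ is undistorted and maps onto the orbifold group, so $\log\lambda\leqslant\gamma(g)$.

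We choose a smooth model of $\psi$ as follows. Regard the boundary circles of each pseudo-Anosov component as marked points, and pass to a power that fixes all prongs. Each component is $\lambda$-bi-Lipschitz in its flat metric. Near a singular or marked point it is the time-one map of a flow $\varphi_s$, which in flat coordinates is ${\rm diag}(\mu^s,\mu^{-s})$ with $\mu\leqslant\lambda$. Replace it there by $z\mapsto\varphi_{s(\log|z|)}(z)$, where the function $s$ passes from 1 to 0 as $z$ approaches the point. The derivative of this map differs from that of $\varphi_s$ by at most $\lambda\log\lambda\cdot\sup|s'|$. For a slowly varying $s$ we thus get a $(\lambda+\varepsilon)$-bi-Lipschitz diffeomorphism equal to the identity near these points. Restoring the boundary circles introduces only Dehn twists. Hence $\|D\psi^{\pm k}\|\leqslant C'k(\lambda+\varepsilon)^k$.

Give $Y$ a metric invariant under the local circle actions, with regular fibres of equal length. Diffeomorphisms of the circle retract canonically to isometries. So after an isotopy along the fibres $g$ is isometric on them. Then $Dg$ is block triangular with diagonal blocks $\pm1$ and $D\psi$. Consequently $\|Dg^{\pm k}\|$ grows on $Y$ at a rate at most $\log(\lambda+\varepsilon)$. As $\varepsilon>0$ is arbitrary, the lemma follows.
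\end{proof}

\subsection{Arbitrary 3-manifolds}\label{gen}
\begin{proof}[Proof of Theorem \ref{T1}]
Fix a system $\cS$. We apply Theorem \ref{T4} to $f^k$ and estimate each term. Constants below do not depend on $k$.

{\it The tree terms.} Fix a vertex $v_0$ of $T$ and representatives $v_i$ of the orbits of vertices. If $\pi_{v_i}$ is trivial, put $a_k(v_i)=v_0$. Otherwise $\pi_{v_i}$ is the group of a closed irreducible orientable 3-manifold, so it is freely indecomposable and not infinite cyclic. By the Kurosh theorem $\Phi^k(\pi_{v_i})$ fixes a unique vertex, which we take as $a_k(v_i)$. For a fixed $1\neq x_i\in\pi_{v_i}$, this vertex is the midpoint of $[v_0,\Phi^k(x_i)v_0]$. These values extend to a $\Phi^k$-map $a_k$.

Every edge of $T$ is a translate of one of finitely many edges $[v_i,yv_j]$, $y\in\pi$. For these edges
$$d(a_k(v_i),a_k(yv_j))\leqslant d(a_k(v_i),v_0)+d(v_0,\Phi^k(y)v_0)+d(v_0,a_k(v_j))\leqslant C_1\|\Phi^k\|.$$
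Thus the row sums of $K_{a_k}$ are at most $C_1\|\Phi^k\|$. Define a $\Phi^{-k}$-map $b_k$ in the same way. Then
\begin{equation}\label{tree}
\rho(K_{a_k})\leqslant C_1\|\Phi^k\|,\qquad\rho(K_{b_k})\leqslant C_1\|\Phi^{-k}\|.
\end{equation}

{\it The summand terms.} Let $\sigma,g_P$ be given by Theorem \ref{T4} for $f$, and let $g_{P,k}$ be given by it for $f^k$. The composition $G_{P,k}=g_{\sigma^{k-1}P}\circ\dots\circ g_P$ also induces $f^k_*$. By Proposition \ref{irr}(1), $L[g_{P,k}]\leqslant C_2L[G_{P,k}]$.

Let $\sigma^m={\rm id}$, and write $k=qm+r$ with $0\leqslant r<m$. Then $G_{P,k}=G_{P,r}\circ G_{P,m}^q$, where $G_{P,0}$ is the identity. The group $\pi_1\hat P$ is a retract of $\pi$, so it is undistorted. Hence $\Gamma(G_{P,m})\leqslant m\Gamma(f)$, and Lemma \ref{lip} gives
$$\limsup_{k\to\infty}\frac1k\log L[g_{P,k}]\leqslant\Gamma(f).$$

Together with (\ref{tree}), this shows that the Smale diffeomorphisms $g_k$ of Theorem \ref{T4} satisfy $\limsup h(g_k)/k\leqslant\Gamma(f)$. The opposite inequality is (\ref{low}).
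\end{proof}

\subsection{Construction of entropy minimizers on $M_n$}\label{ex}
\begin{proof}[Proof of Theorem \ref{T3}]
The double of an orientable handlebody with spine $G$ is diffeomorphic to $M_n$. Every outer automorphism of $F_n$ is induced by a diffeomorphism of $M_n$ (see \cite{La2}, \cite{BBP}). So the identification of the double with $M_n$ can be chosen to agree with the given identification of fundamental groups.

The doubles of the disks dual to the edges of $G$ form a system. All its pieces are trivial, and its tree is the universal cover of $G$. Suitable lifts of $\tau_+$ and $\tau_-$ restrict on vertices to a $\Phi$-map $a$ and a $\Phi^{-1}$-map $b$. A path in a tree contains the segment between its ends. Hence $K_a$ and $K_b$ are entrywise at most the transition matrices of $\tau_+$ and $\tau_-$. Now apply Theorem \ref{T4}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
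The inverse of a Smale diffeomorphism is a Smale diffeomorphism of the same entropy. So we may assume that $\gamma(f)>\gamma(f^{-1})$. Take $\tau:G\to G$ from Proposition \ref{rtt}, and take the system with dual graph $G$ just constructed.

Apply Theorem \ref{T4} to $f^k$, with $a$ given by a lift of $\tau^k$ and with $b=b_k$ from Section \ref{gen}. Then $\rho(K_a)\leqslant\rho(\tau)^k=e^{k\gamma(f)}$. By (\ref{tree}), for all large $k$,
$$\rho(K_b)\leqslant C_1\|\Phi^{-k}\|<e^{k\gamma(f)}.$$
There are no essential pieces. So the resulting Smale diffeomorphism has entropy at most $k\Gamma(f)$, and equality follows from (\ref{low}).
\end{proof}

Finally, let $f$ be a diffeomorphism of $M_3$ that induces the classical automorphism
$$\Phi:\ x\mapsto y,\ y\mapsto z,\ z\mapsto xy,\qquad\Phi^{-1}:\ x\mapsto zx^{-1},\ y\mapsto x,\ z\mapsto y.$$
No cancellation occurs when either substitution is iterated on the generators. For $\Phi$ this is clear. For $\Phi^{-1}$ the only turn taken is $\{z^{-1},x^{-1}\}$. Its successive images are $\{y^{-1},x\}$, $\{x^{-1},z\}$ and then the cycle $\{x,y\}$, $\{z,x\}$, $\{y,z\}$, and none of these is degenerate.

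So on the rose with three petals we have $\rho(\tau_\pm)=e^{\gamma(f^{\pm1})}$. These numbers are the real roots $\lambda_+\approx1.3247$ of $t^3-t-1$ and $\lambda_-\approx1.4656$ of $t^3-t^2-1$. By Theorem \ref{T3} and (\ref{low}), the least entropy in the isotopy class of $f$ equals $\log\lambda_-$, and it is attained by a Smale diffeomorphism. Both $\gamma(f)$ and the homological entropy of $f$ equal the smaller number $\log\lambda_+$.

\end{document}
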